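\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\title{\bf Edge domain walls in exchange-biased films:\\ a short proof of the characterization of minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lund, Muratov and Slastikov that characterizes the global minimizers of the micromagnetic energy of an exchange-biased ferromagnetic strip. A single Cauchy--Schwarz estimate shows both that the minimizers are one-dimensional and that they share the same normal component. A commutator identity then gives regularity up to the edge. The conclusion is slightly sharper than the original one: there are at most two minimizers, and they are of class $C^{2,1/2}$. We also recover the thin film asymptotics for strips and rectangles from an elementary expansion of the stray field energy, without test potentials.
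\end{abstract}

\section{Introduction}

When a ferromagnetic film is grown on an antiferromagnet, the coupling across the interface singles out one in-plane direction for the magnetization. In a patterned sample this exchange bias competes with the stray field, which penalizes the component of the magnetization normal to the sample edge \cite{hubert}. If the bias points across an edge, the magnetization may resolve the conflict by rotating in a narrow layer along it. Such a layer is known as an {\it edge domain wall}.

Rigorous work on film edges includes the reduction of edge charges to a local boundary energy \cite{ks}, the construction of one-dimensional edge walls in uniaxial films \cite{lms18}, and the analysis of transverse walls in strips \cite{mmns}. The exchange-biased case was treated by Lund, Muratov and Slastikov \cite{lms}. Their main result, \cite[Theorem 3.1]{lms}, describes the global minimizers of a nonlocal two-dimensional energy on a periodic strip, for all values of the parameters. There are at most three minimizers, and each is a one-dimensional, symmetric, classical solution of the Euler--Lagrange equation with no winding. They also determine the behavior of the minimizers in a thin film limit.

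Our aim is to prove this theorem by simpler means. The only earlier proof that we know is the one in \cite{lms}. There the exchange energy is written as a singular convex functional of the normal component. The comparison with a one-dimensional profile requires a regularization of this functional, weak chain rules and the density of smooth $\Sone$-valued maps. The minimizers are counted only after their regularity and sign have been established, and boundary regularity comes from pointwise estimates of a singular integral.

We use the same comparison profile, but observe that its tangential component is an $L^2$ norm. The Cauchy--Schwarz inequality then bounds its increments directly, see \eqref{cs}. This estimate needs no regularity along the strip. We may therefore apply it to two minimizers placed side by side, and uniqueness of the normal component follows before any equation is written down. Interior and boundary regularity both follow from the smoothness of the commutator of the Hilbert transform with a smooth function.

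The asymptotic results of \cite{lms} also admit short proofs. In that paper the stray field energy is bounded from below by duality, with specially built test potentials, and from above by a separate computation. We instead expand the $L^2$ norm of the increments of the normal component. This gives a two-sided formula for an arbitrary profile, and the rectangle reduces to the same formula.

Several ingredients are borrowed. From \cite{lms} we keep the comparison profile, the removal of the nonzero Fourier modes, the use of strict convexity of the stray field term, and the ODE argument for the sign of the angle. The local energy is handled, as there, by completing a square \cite{modica}. Our Lemma \ref{l:av} is a form of the convexity inequality for gradients \cite[Theorem 7.8]{ll}, and symmetrization by $L^2$ averages appears in \cite{ll94,inn}. Uniqueness up to symmetries of the target is known for related local energies \cite{ss,insz,dms}. Splitting a stray field energy by length scales is standard, see for example \cite{kmn}. Formula \eqref{wave} is a decomposition of the type introduced in \cite{fl}, with the kernel taken from Poisson's formula for the wave equation. None of the lemmas or theorems of \cite{lms} is used below.

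Sec.~\ref{s:model} recalls the model and Sec.~\ref{s:res} states the results. The main theorem is proved in Sec.~\ref{s:main}, which is independent of what follows it. Secs.~\ref{s:asy} and \ref{s:rect} treat the thin film limit for the strip and for the rectangle.

\section{Model}\label{s:model}

The model is that of \cite{lms}. Let $D=(0,a)\times(0,b)$, let $h>0$ be the strength of the bias along $e_2$, and let $\delta\in(0,b/2)$ be the effective film thickness. Fix $\eta\in C^\infty([0,\infty))$ with $\eta(0)=0$, $\eta'>0$ on $(0,1)$ and $\eta=1$ on $[1,\infty)$. Our Fourier transform is $\hat f(\xi)=\int e^{-i\xi\cdot x}f(x)\,dx$.

\subsection{Energy of a finite sample}

For $m\in H^1(D;\Sone)$ put $m_\delta=\eta(\dist(\cdot,\partial D)/\delta)\,m$, extended by zero. The energy is
\begin{equation}\label{E}
E(m)=\frac12\int_D\big(|\nabla m|^2+h|m-e_2|^2\big)\,dx+\frac{\delta}{8\pi}Q(\nabla\cdot m_\delta),
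\end{equation}
where, for $\sigma\in L^2(\R^2)$ with compact support,
\begin{equation}\label{Q}
Q(\sigma)=\int_{\R^2}\int_{\R^2}\frac{\sigma(x)\sigma(y)}{|x-y|}\,dx\,dy=\frac1{2\pi}\int_{\R^2}\frac{|\hat\sigma(\xi)|^2}{|\xi|}\,d\xi .
\end{equation}

\subsection{Energy in a periodic setting}

On the strip the admissible class is
\[
\mathcal A^\#=\{m\in H^1_{loc}(\R\times[0,b];\Sone):\ m(x_1+a,x_2)=m(x_1,x_2)\}.
\]
Here $m_\delta=\eta_\delta(x_2)m$, where $\eta_\delta(s)=\eta(\min(s,b-s)/\delta)$ on $[0,b]$ and $\eta_\delta=0$ elsewhere. Since $\delta<b/2$, the restriction of $\eta_\delta$ to $[0,b]$ is smooth. The energy per period $E^\#$ is \eqref{E} with $Q$ replaced by
\begin{equation}\label{Qper}
Q^\#(\sigma)=\int_D\int_{\R\times(0,b)}\frac{\sigma(x)\sigma(y)}{|x-y|}\,dy\,dx
=\frac1a\sum_{n\in\mathbb Z}\int_\R\Big|\int_De^{-iq\cdot x}\sigma(x)\,dx\Big|^2\frac{d\xi}{|q|},
\qquad q=\Big(\frac{2\pi n}a,\xi\Big).
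\end{equation}
The double integral is not absolutely convergent, and it is evaluated through the Fourier expression, as in \cite{lms}. To obtain that expression, insert the factor $e^{-\tau|x-y|}$. The kernel then has Fourier transform $2\pi(\tau^2+|q|^2)^{-1/2}$, and one applies Parseval's identity and monotone convergence as $\tau\downarrow0$.

For $u\in H^1(\R)$ we write $\Lambda u=(-d^2/dx^2)^{1/2}u=\mathcal Hu'$, where $\mathcal Hf(x)=\frac1\pi\,\mathrm{p.v.}\int f(y)(x-y)^{-1}dy$ is the Hilbert transform. Its symbol is $-i\operatorname{sgn}\xi$, so $\mathcal H$ preserves every space $H^k(\R)$. By Plancherel's theorem,
\begin{equation}\label{semi}
[u]^2:=\int_\R\int_\R\frac{(u(x)-u(y))^2}{(x-y)^2}\,dx\,dy=\int_\R|\xi|\,|\hat u|^2\,d\xi=2\pi\int_\R u\Lambda u\,dx .
\end{equation}
If $u$ vanishes outside $(0,b)$ and belongs to $C^{1,\alpha}([0,b])$, an integration by parts gives the pointwise formula used in \cite{lms}:
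\[
\Lambda u(x)=\frac1\pi\,\mathrm{p.v.}\int_0^b\frac{u(x)-u(y)}{(x-y)^2}\,dy+\frac{b\,u(x)}{\pi x(b-x)},\qquad 0<x<b.
\]

\subsection{Thin film regime}

Given $\lambda,\beta>0$ and a small $\eps>0$, let
\[
L_\eps=\frac{|\ln\eps|}{\ln|\ln\eps|},\qquad \delta_\eps=\frac{\lambda}{|\ln\eps|},\qquad h_\eps=\frac{\beta}{L_\eps^2},
\]
and
\[
E_\eps(m)=\frac12\int_D\Big(\eps|\nabla m|^2+\frac{h_\eps}\eps|m-e_2|^2\Big)dx+\frac{\delta_\eps}{8\pi}Q(\nabla\cdot m_{\eps\delta_\eps}).
\]
The periodic version $E_\eps^\#$ has $Q^\#$ in place of $Q$. After a dilation, $E^\#_\eps/\eps$ is the energy $E^\#$ with parameters $a/\eps$, $b/\eps$, $h_\eps$, $\delta_\eps$.

\section{Statement of results}\label{s:res}

We describe a unit vector by its angle $\theta$ with the bias direction, $m=(-\sin\theta,\cos\theta)$. Two unit vectors with angles $\theta,\tilde\theta\in[0,\pi]$ satisfy
\begin{equation}\label{chord}
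|\theta-\tilde\theta|\le\tfrac\pi2\,|m-\tilde m|.
\end{equation}
Hence an $H^1$ function of one variable with values in $\Sone\cap\{m_1\le0\}$ has an angle $\theta\in[0,\pi]$ of class $H^1$, and $|m'|=|\theta'|$.

The main result is the following.

\begin{theorem}\label{t:main}
The energy $E^\#$ attains its minimum on $\mathcal A^\#$. There is a function $\theta:[0,b]\to[0,\frac\pi2]$ such that the minimizers are exactly
\[
m^\pm(x_1,x_2)=\big(\pm\sin\theta(x_2),\cos\theta(x_2)\big).
\]
Either $\theta\equiv0$ or $\theta>0$ on $[0,b]$. Moreover, $\theta(x)=\theta(b-x)$, the function $\theta$ belongs to $C^\infty(0,b)\cap H^3(0,b)\subset C^{2,1/2}([0,b])$, and
\begin{equation}\label{EL}
\theta''-h\sin\theta+\frac\delta2\,\eta_\delta\sin\theta\;\Lambda(\eta_\delta\cos\theta)=0\ \text{ in }(0,b),\qquad\theta'(0)=\theta'(b)=0.
\end{equation}
\end{theorem}

Since \eqref{EL} is invariant under $\theta\mapsto-\theta$, this contains every assertion of \cite[Theorem 3.1]{lms}. It also shows that the monodomain state $e_2$ and an edge wall are never minimizers at the same time.

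The thin film limit is governed by the function
\[
F_0(n)=4\sqrt\beta\Big(1-\sqrt{\frac{1+n}2}\Big)+\frac\lambda{4\pi}(2n^2-1),\qquad n\in[-1,1].
\]
Its derivative $\lambda n/\pi-\sqrt{2\beta/(1+n)}$ is strictly increasing, and is negative for $n\le0$. Thus $F_0$ has a unique minimizer $n_0\in(0,1]$, and $n_0=1$ exactly when $\beta\ge\lambda^2/\pi^2$. Let $\theta_\infty$ solve $\theta'=-2\sqrt\beta\sin(\theta/2)$ with $\theta(0)=\arccos n_0$, that is,
\begin{equation}\label{thinf}
\theta_\infty(x)=4\arctan\Big(e^{-\sqrt\beta\,x}\tan\frac{\arccos n_0}4\Big).
\end{equation}
The next three statements correspond to \cite[Theorems 3.2--3.4]{lms}.

\begin{theorem}\label{t:en}
As $\eps\to0$ we have $L_\eps\big(\min_{\mathcal A^\#}E^\#_\eps-\frac{a\lambda}{2\pi}\big)\to2aF_0(n_0)$.
\end{theorem}

\begin{theorem}\label{t:prof}
Let $m_\eps=m_\eps(x_2)$ minimize $E_\eps^\#$, and let $\theta_\eps(x)=-\arcsin m_{\eps,1}(\eps L_\eps x)$. Then
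\[
\big\||\theta_\eps|-\theta_\infty\big\|_{H^1(0,\,b/(2\eps L_\eps))}\to0\qquad\text{as }\eps\to0 .
\]
In particular, the convergence is uniform on $[0,b/(2\eps L_\eps)]$, and $m_{\eps,2}(0)\to n_0$.
\end{theorem}

\begin{theorem}\label{t:rect}
Let $m_\eps$ minimize $E_\eps$ over $H^1(D;\Sone)$. As $\eps\to0$ we have $m_\eps\to e_2$ in $L^2(D;\R^2)$,
\[
L_\eps\Big(E_\eps(m_\eps)-\frac{a\lambda}{2\pi}\Big)\to2aF_0(n_0),\qquad\text{and}\qquad
\frac1a\int_0^am_{\eps,2}(t,s)\,dt\to n_0\ \text{ for }s\in\{0,b\}.
\]
\end{theorem}

\begin{rmk}
The statements differ from those printed in \cite{lms} at two further points. First, the formula for $\theta_\infty$ there has $2\sqrt\beta$ in the exponent. This is a misprint, since the first order equation derived in that paper has the solution \eqref{thinf}. Second, \cite[Theorem 3.4]{lms} states the convergence $m_\eps\to e_2$ almost everywhere and deduces it from the bound on the energy. That bound gives convergence in $L^2$, and hence almost everywhere along subsequences. We claim it only in this sense. Neither point concerns Theorem \ref{t:main}.
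\end{rmk}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

For a profile $m\in H^1((0,b);\Sone)$ we set
\[
M(m)=\frac12\int_0^b\big(|m'|^2+h|m-e_2|^2\big)\,dx,\qquad E_{1d}(m)=M(m)+\frac\delta{8\pi}[\eta_\delta m_2]^2 .
\]
The brackets $\av\cdot$ denote the average over $x_1\in(0,a)$. Note that the next lemma assumes no regularity in $x_1$.

\begin{lemma}\label{l:av}
Let $m:D\to\Sone$ be measurable with $\partial_2m\in L^2(D)$, and put
\[
p=\av{m_2},\qquad m^*=\big(-\sqrt{1-p^2},\,p\big).
\]
Then $m^*\in H^1((0,b);\Sone)$ and $M(m^*)\le\av{M(m(x_1,\cdot))}$.
\end{lemma}

\begin{proof}
The bias terms agree, because $|m-e_2|^2=2-2m_2$. For the exchange term write $m(s)$ for $m(\cdot,s)$ and let $v=m-pe_2$. Then $\av{v_2}=0$ and $\av{|v|^2}=1-p^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\av{m(s)\cdot m(t)}=p(s)p(t)+\av{v(s)\cdot v(t)}\le m^*(s)\cdot m^*(t).
\end{equation}
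As $m$ and $m^*$ have unit length, this says that $|m^*(s)-m^*(t)|^2\le\av{|m(s)-m(t)|^2}$. Taking $t=s+\tau$ and integrating, we get
\[
\int_0^{b-\tau}|m^*(s+\tau)-m^*(s)|^2\,ds\le\tau^2\int_0^b\av{|\partial_2m|^2}\,ds\qquad(0<\tau<b).
\]
The characterization of $H^1$ by difference quotients now gives $m^*\in H^1$ and $\int_0^b|(m^*)'|^2\le\int_0^b\av{|\partial_2m|^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{Step 1: Reduction to one dimension.} Let $m\in\mathcal A^\#$ and $\sigma=\nabla\cdot m_\delta$. By periodicity $\av\sigma=(\eta_\delta p)'$, so the term $n=0$ in \eqref{Qper} equals $a[\eta_\delta p]^2$. The other terms are nonnegative, and they vanish if $m$ is independent of $x_1$. Thus $E^\#=aE_{1d}$ on profiles, and in general Lemma \ref{l:av} gives
\[
E^\#(m)\ge aE_{1d}(m^*)+\frac12\int_D|\partial_1m|^2\,dx .
\]
Hence the minimizers of $E^\#$ are exactly the minimizers of $E_{1d}$. These exist: a minimizing sequence has a subsequence converging weakly in $H^1(0,b)$ and uniformly, and Fatou's lemma applies to the double integral in \eqref{semi}.

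\medskip\noindent\emph{Step 2: Uniqueness of the normal component.} Let $m$ and $\tilde m$ minimize $E_{1d}$. Apply Lemma \ref{l:av} to the field equal to $m(x_2)$ for $x_1<a/2$ and to $\tilde m(x_2)$ for $x_1>a/2$. Here $p=\frac12(m_2+\tilde m_2)$, so the parallelogram law gives
\[
E_{1d}(m^*)\le\frac{E_{1d}(m)+E_{1d}(\tilde m)}2-\frac\delta{32\pi}\big[\eta_\delta(m_2-\tilde m_2)\big]^2 .
\]
By minimality the last term vanishes. So $\eta_\delta(m_2-\tilde m_2)$ is constant on $\R$, hence zero, and $m_2=\tilde m_2$.

If $m$ is a minimizer, then so are $m(b-\cdot)$ and $(-|m_1|,|m_2|)$, since neither operation increases any of the three terms of $E_{1d}$. By uniqueness, $m_2=m_2(b-\cdot)=|m_2|$. Therefore $\theta:=\arccos m_2$ is the same for all minimizers, is symmetric, and takes values in $[0,\frac\pi2]$. It is the angle of the minimizer $(-|m_1|,m_2)$, so $\theta\in H^1(0,b)$ by \eqref{chord}.

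\medskip\noindent\emph{Step 3: Equation and regularity.} Let $u=\eta_\delta\cos\theta\in H^1(\R)$. Varying $\theta$ in a direction $\psi\in C^\infty([0,b])$ and using \eqref{semi}, we obtain
\[
\int_0^b\big(\theta'\psi'+c\,\psi\sin\theta\big)\,dx=0,\qquad c:=h-\frac\delta2\,\eta_\delta\Lambda u\in L^2(0,b).
\]
Thus $\theta\in H^2(0,b)$, $\theta''=c\sin\theta$ and $\theta'(0)=\theta'(b)=0$, which is \eqref{EL}.

For any $\phi\in C_c^\infty(\R)$ we have
\[
\phi(x)\Lambda u(x)=\mathcal H(\phi u')(x)+\frac1\pi\int_0^b\frac{\phi(x)-\phi(y)}{x-y}\,u'(y)\,dy .
\]
The last term is smooth on $\R$, because its kernel is smooth. Consequently,
\begin{equation}\label{comm}
\phi u'\in H^k(\R)\quad\Longrightarrow\quad\phi\Lambda u\in H^k(0,b).
\end{equation}
First let $\phi$ be a smooth extension of $\eta_\delta|_{[0,b]}$. Since $u'\in H^1(0,b)$, $u'=0$ outside $[0,b]$ and $\phi(0)=\phi(b)=0$, we have $\phi u'\in H^1(\R)$. So $c\in H^1(0,b)$ and $\theta\in H^3(0,b)$. Next let $\phi$ range over $C_c^\infty(0,b)$. If $\theta\in H^{k+1}_{loc}(0,b)$, then \eqref{comm} gives $c\in H^k_{loc}(0,b)$, and so $\theta\in H^{k+2}_{loc}(0,b)$. By induction, $\theta\in C^\infty(0,b)$.

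\medskip\noindent\emph{Step 4: The alternative.} Suppose that $\theta(x_0)=0$ for some $x_0\in[0,b]$. Then $\theta'(x_0)=0$, either because $x_0$ is an interior minimum or by the boundary condition. Uniqueness for the equation $\theta''=c(x)\sin\theta$, with $c$ a given continuous function, yields $\theta\equiv0$. In this case $e_2$ is the only minimizer. Otherwise $\sin\theta>0$ on $[0,b]$. The first component of any minimizer is continuous and has modulus $\sin\theta$, so it is $\sin\theta$ or $-\sin\theta$. Both choices have the same energy.
\end{proof}

\section{Proof of Theorems \ref{t:en} and \ref{t:prof}}\label{s:asy}

From now on we measure lengths in units of $\eps L_\eps$. The sample has sides $A=a/(\eps L_\eps)$ and $B=b/(\eps L_\eps)$, and the cutoff has width $\rho=\delta_\eps/L_\eps$. The functional $M$ and the cutoff $\eta_\rho$ are defined as before, with $(b,h,\delta)$ replaced by $(B,\beta,\rho)$. Constants depend only on $a,b,\lambda,\beta,\eta$, and $\eps$ is small. With $\gamma=\ln|\ln\eps|$ we have
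\begin{equation}\label{logs}
\ln B=\gamma L_\eps-\gamma+O(\ln\gamma),\qquad\ln(1/\rho)=2\gamma+O(\ln\gamma).
\end{equation}
For a one-dimensional configuration, $L_\eps(E^\#_\eps/a-\lambda/2\pi)$ becomes
\[
F_\eps(m)=M(m)+\frac\lambda{8\pi\gamma}[\eta_\rho m_2]^2-\frac{\lambda L_\eps}{2\pi}.
\]
We compute the nonlocal term from the identity
\[
[u]^2=2\int_0^\infty\frac{\omega_u(t)}{t^2}\,dt,\qquad\omega_u(t):=\|u(\cdot+t)-u\|^2_{L^2(\R)} .
\]

\begin{lemma}\label{l:exp}
Let $m\in H^1((0,B);\Sone)$, let $p$ be $m_2$ extended by zero, and put $N=1+M(m)$ and $\nu=m_2(0)^2+m_2(B)^2$. If $\|u-p\|_{L^2(\R)}\le3\sqrt\rho$, then $\omega_u(t)\le CNt$ for $\rho\le t\le B$, and
\begin{equation}\label{exp}
2\int_\rho^B\frac{\omega_u(t)}{t^2}\,dt=4\ln B+2\nu\ln(1/\rho)+O(N).
\end{equation}
The same expansion holds for $[\eta_\rho p]^2$.
\end{lemma}

\begin{proof}
We have $\|1-p\|_{H^1(0,B)}\le C\sqrt N$. Let $\rho\le t\le1$. On the intervals $(-t,0)$, $(0,B-t)$ and $(B-t,B)$ the function $p(\cdot+t)-p$ differs from the constants $m_2(0)$, $0$ and $-m_2(B)$, respectively, by at most $t\|p'\|_{L^2(0,B)}$ in $L^2$. Elsewhere it vanishes. Hence $\omega_u(t)^{1/2}=\sqrt{\nu t}+O(\sqrt\rho+t\sqrt N)$.

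For $1\le t\le B$ we compare $u$ with the indicator function of $(0,B)$ instead, and get $\omega_u(t)^{1/2}=\sqrt{2t}+O(\sqrt N)$. Squaring gives
\[
\frac{\omega_u(t)}t=\begin{cases}\nu+O\big(N\sqrt{\rho/t}+N\sqrt t\big),&\rho\le t\le1,\\[2pt] 2+O\big(N/\sqrt t\big),&1\le t\le B.\end{cases}
\]
This proves the pointwise bound, and \eqref{exp} follows by integration against $dt/t$.

Finally, $u=\eta_\rho p$ satisfies $\|u-p\|_{L^2}\le\sqrt{2\rho}$. For this function $\omega_u(t)\le t^2\|u'\|^2_{L^2}\le Ct^2(N+1/\rho)$ and $\omega_u(t)\le4B$. So the ranges $t<\rho$ and $t>B$ contribute $O(N)$ to $[u]^2$.
\end{proof}

By Lemma \ref{l:exp} and \eqref{logs}, uniformly over all profiles,
\begin{equation}\label{FG}
F_\eps(m)=G_\eps(m)+o(1)\big(1+M(m)\big),\qquad G_\eps(m):=M(m)+\frac\lambda{2\pi}\big(m_2(0)^2+m_2(B)^2-1\big).
\end{equation}
It remains to study the local functional $G_\eps$. For $\theta\in H^1(\R^+;[0,\pi])$, completing the square gives
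\begin{equation}\label{square}
\begin{split}
G_\infty(\theta)&:=\int_0^\infty\Big(\frac12|\theta'|^2+\beta(1-\cos\theta)\Big)dx+\frac\lambda{4\pi}\cos2\theta(0)\\
&\phantom{:}=F_0(\cos\theta(0))+\frac12\int_0^\infty\Big(\theta'+2\sqrt\beta\sin\frac\theta2\Big)^2dx .
\end{split}
\end{equation}
Thus $G_\infty\ge F_0(n_0)$, with equality only at $\theta_\infty$. Let $m^0$ be the profile with angle $\theta_\infty(\min(x,B-x))$. Then $M(m^0)\le C$ and $G_\eps(m^0)\le2F_0(n_0)$, so
\begin{equation}\label{ub}
F_\eps(m^0)\le2F_0(n_0)+o(1).
\end{equation}

\begin{lemma}\label{l:loc}
Let $m_\eps$ be profiles with angles $\theta_\eps\in H^1((0,B);[0,\pi])$ such that
\[
G_\eps(m_\eps)\le2F_0(n_0)+o(1)\big(1+M(m_\eps)\big).
\]
Then $M(m_\eps)$ is bounded, $G_\eps(m_\eps)\to2F_0(n_0)$, and the distances from $\theta_\eps$ and from $\theta_\eps(B-\cdot)$ to $\theta_\infty$ in $H^1(0,B/2)$ tend to zero.
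\end{lemma}

\begin{proof}
Since $G_\eps\ge M-\lambda/2\pi$, the values $M(m_\eps)$ are bounded. Let $V_\eps$ equal $(\theta_\eps',\sqrt\beta(m_\eps-e_2))$ on $(0,B/2)$ and zero on $(B/2,\infty)$. Then $G_\eps(m_\eps)=g_\eps+\tilde g_\eps$, where
\[
g_\eps=\frac12\|V_\eps\|_{L^2(\R^+)}^2+\frac\lambda{4\pi}\cos2\theta_\eps(0)
\]
and $\tilde g_\eps$ is the same expression for $\theta_\eps(B-\cdot)$.

Any sequence $\eps\to0$ has a subsequence along which $\theta_\eps\to\theta$ locally uniformly on $[0,\infty)$ and $V_\eps\rightharpoonup V=(\theta',\sqrt\beta(m-e_2))$ in $L^2(\R^+)$, where $m$ has angle $\theta$. By \eqref{chord}, $\theta\in H^1(\R^+)$. Lower semicontinuity and \eqref{square} give $\liminf g_\eps\ge G_\infty(\theta)\ge F_0(n_0)$. The same holds for $\tilde g_\eps$ along a further subsequence.

As $\limsup(g_\eps+\tilde g_\eps)\le2F_0(n_0)$, both terms converge to $F_0(n_0)$. Hence $\theta=\theta_\infty$ and $\|V_\eps\|_{L^2}\to\|V\|_{L^2}$, so $V_\eps\to V$ strongly. With \eqref{chord}, this is the asserted convergence of $\theta_\eps$. The reflected profile is treated in the same way, and the limits do not depend on the subsequence.
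\end{proof}

\begin{proof}[Proof of Theorems \ref{t:en} and \ref{t:prof}]
By Theorem \ref{t:main}, a minimizer of $E^\#_\eps$ is a profile $m_\eps$ that minimizes $F_\eps$. After a change of sign of $m_{\eps,1}$, its angle is $|\theta_\eps|\in[0,\frac\pi2]$. By \eqref{FG} and \eqref{ub}, Lemma \ref{l:loc} applies. It gives the convergence in $H^1(0,B/2)$ and, through \eqref{FG}, the limit $F_\eps(m_\eps)\to2F_0(n_0)$. Uniform convergence follows because the constant in the embedding $H^1(0,B/2)\subset L^\infty(0,B/2)$ is bounded for $B\ge2$.
\end{proof}

\section{Proof of Theorem \ref{t:rect}}\label{s:rect}

We keep the units of Sec.~\ref{s:asy}. Let $\widetilde D=(0,A)\times(0,B)$ and $m_\rho=\eta(\dist(\cdot,\partial\widetilde D)/\rho)\,m$, and let $\av\cdot$ be the average over $x_1\in(0,A)$. The quantity $L_\eps(E_\eps/a-\lambda/2\pi)$ becomes
\[
\mathcal F_\eps(m)=\frac1{2A}\int_{\widetilde D}\big(|\nabla m|^2+\beta|m-e_2|^2\big)\,dx+\frac\lambda{8\pi\gamma A}\,Q(\nabla\cdot m_\rho)-\frac{\lambda L_\eps}{2\pi}.
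\]

\paragraph{Lower bound.} For $t>0$ let $k_t(x)=\frac1\pi(t^2/4-|x|^2)^{-1/2}$ if $|x|<t/2$, and $k_t=0$ otherwise. The integral of $k_t$ in $x_1$ is the indicator function of $\{|x_2|<t/2\}$. Since $k_t$ is radial, it follows that $\hat k_t(\xi)=2\sin(t|\xi|/2)/|\xi|$. Hence $\int_0^\infty|\hat k_t(\xi)|^2t^{-2}dt=\pi/|\xi|$, and \eqref{Q} gives
\begin{equation}\label{wave}
Q(\sigma)=2\int_0^\infty\|k_t*\sigma\|_{L^2(\R^2)}^2\,\frac{dt}{t^2}.
\end{equation}

Let $m\in H^1(\widetilde D;\Sone)$, $\sigma=\nabla\cdot m_\rho$ and $u=\av{m_\rho\cdot e_2}$. The function $k_t*\sigma$ vanishes for $x_1$ outside an interval of length $A+t$, and its integral in $x_1$ equals $A\,(u(x_2+t/2)-u(x_2-t/2))$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{slice}
\|k_t*\sigma\|_{L^2(\R^2)}^2\ge\frac{A^2}{A+t}\,\omega_u(t)\ge(A-t)\,\omega_u(t).
\end{equation}

Let $p$ and $m^*$ be as in Lemma \ref{l:av}. The cutoff of the rectangle equals $\eta_\rho(x_2)$ for $\rho<x_1<A-\rho$, so $|u-\eta_\rho p|\le2\rho/A$. Thus $\|u-p\|_{L^2}\le3\sqrt\rho$, and Lemma \ref{l:exp} applies to $m^*$ and $u$. We keep only $\rho<t<B$ in \eqref{wave} and use \eqref{slice}. The correction $A^{-1}\int_\rho^B\omega_u(t)\,t^{-1}dt$ is at most $CNB/A=O(N)$, so $Q(\sigma)/A$ is bounded below by the right-hand side of \eqref{exp}. Lemma \ref{l:av} and \eqref{logs} now give, uniformly in $m$,
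\begin{equation}\label{lb2}
\mathcal F_\eps(m)\ge G_\eps(m^*)-o(1)\big(1+M(m^*)\big).
\end{equation}

\paragraph{Upper bound.} We test with $m^0(x_2)$. Let $w=\eta_\rho m_2^0$, let $\chi$ be the indicator function of $(0,A)$, and write
\[
\nabla\cdot m^0_\rho=\sigma_0+f,\qquad\sigma_0(x)=\chi(x_1)\,w'(x_2).
\]
Since $|\xi|\ge|\xi_2|$, formulas \eqref{Q} and \eqref{semi} give $Q(\sigma_0)\le A[w]^2$.

The remainder $f$ is supported in the two lateral bands of width $\rho$, and $|f|\le C/\rho$. For $\rho<x_2<B-\rho$ the cutoff depends on $x_1$ only, so that
\[
|f|\le C\rho^{-1}|m^0_1|+|(m_2^0)'|\le C\rho^{-1}e^{-\sqrt\beta\min(x_2,B-x_2)}.
\]
Hence $\|f\|_{L^1}\le C$. Splitting the kernel at $|x-y|=1$, we find
\[
Q(f)\le\|f\|_{L^1}\big(2\pi\|f\|_{L^\infty}+\|f\|_{L^1}\big)\le C/\rho .
\]
We have $\rho A\ge\eps^{-1/2}$, and $[w]^2=O(|\ln\eps|)$ by Lemma \ref{l:exp}. The triangle inequality for $Q^{1/2}$ therefore gives
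\[
A^{-1}Q(\nabla\cdot m_\rho^0)\le\big([w]+C(\rho A)^{-1/2}\big)^2=[w]^2+o(1).
\]
Together with \eqref{ub}, this yields
\begin{equation}\label{ub2}
\mathcal F_\eps(m^0)\le2F_0(n_0)+o(1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:rect}]
Let $m_\eps$ minimize $\mathcal F_\eps$. By \eqref{lb2} and \eqref{ub2}, the profiles $m_\eps^*$ satisfy the hypothesis of Lemma \ref{l:loc}. Its conclusions, inserted in \eqref{lb2}, show that $\mathcal F_\eps(m_\eps)\to2F_0(n_0)$. They also show that $\av{m_{\eps,2}}$, which is the second component of $m_\eps^*$, tends to $\cos\theta_\infty(0)=n_0$ on both horizontal edges. Finally, in the original variables,
\[
\|m_\eps-e_2\|^2_{L^2(D)}\le\frac{2\eps}{h_\eps}E_\eps(m_\eps)\le C\eps L_\eps^2\to0.\qedhere
\]
\end{proof}

\end{document}
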